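# Critical Casimir Interaction of Two Spheres beyond Leading Order in ε = 4 − d

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a critical point, the interaction of two spheres, or of a sphere and a wall, is a universal function $\mathcal F_{ab}(\kappa)$ of one conformal invariant. Eisenriegler and Ritschel found this function to leading order in $\epsilon=4-d$ for seven pairs $a,b$ of surface universality classes. We obtain the next order for all seven pairs, at every distance and for any number $N$ of order-parameter components. With broken symmetry the result is a convergent sum of explicit terms built from complete elliptic integrals. With symmetry preserved it is an elementary series. We also treat surface fields that enclose an arbitrary angle, by solving the coupled equations for amplitude and phase fluctuations exactly. The results reproduce the known small-sphere amplitudes and, for $N=1$, the $\epsilon^2$ term of a combination of bulk exponents.

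## I. Introduction

Two bodies in a critical fluid restrict the fluctuations of its order parameter, and therefore interact over distances far beyond the molecular scale [1]. This force has been measured for a colloidal sphere near a wall [2].

For spheres with radii $R_1,R_2$ and centers a distance $s_{12}$ apart, conformal invariance reduces the interaction to a function of one variable [3,4]:

$$\delta F=k_BT_c\,\mathcal F_{ab}(\kappa),\qquad \kappa=\frac{|s_{12}^2-R_1^2-R_2^2|}{2R_1R_2}\equiv\cosh L,\qquad \rho\equiv e^{-L}.\tag{1.1}$$

A sphere at distance $D$ from a wall has $\kappa=1+D/R_1$. Each surface may be symmetry breaking ($\uparrow,\downarrow$), ordinary ($O$), or special ($SB$).

Eisenriegler and Ritschel [4], building on Ref. [5], calculated the $1/\epsilon$ term of $\mathcal F$ for $(\uparrow,\uparrow)$, $(\uparrow,\downarrow)$, $(\uparrow,O)$, $(\uparrow,SB)$ with $N=1$. They also calculated the Gaussian term for $(O,O)$, $(O,SB)$, $(SB,SB)$. Later studies of spheres include mean-field theory away from $T_c$ [6] and simulations [7]; see the reviews [8]. Recently $e^{-\mathcal F}$ has been studied as the annulus partition function of boundary conformal field theory [9].

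As far as we know, higher orders in $\epsilon$ are available only at the two ends of the range of $\kappa$. The limit $\kappa\to\infty$ is fixed by half-space amplitudes [3,10]. The limit $\kappa\to1$ is fixed by parallel-plate amplitudes, which are known beyond leading order for symmetry-preserving surfaces [11,12] and for collinear surface fields [13]. For tilted fields, Ref. [13] gives the plate amplitude in mean-field theory.

Here we determine the next order for all $\kappa$. The main results are Eq. (3.18) for broken symmetry and Eq. (4.4) for preserved symmetry. Equation (3.18) includes the pair $(\uparrow,\alpha)$, in which the surface fields enclose an angle $0<\alpha<\pi$ and $N\ge2$. For this pair the one-loop term appears to be new even for plates.

Section II sets up the expansion. Sections III and IV treat broken and preserved symmetry, and Sec. V summarizes. The appendices contain the solution of the coupled fluctuation problem and the small-sphere limit.

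## II. General relationships

### A. Free energy on the cylinder

We work in dimensionally regularized perturbation theory. We take as given its renormalizability and its Weyl invariance at the fixed point [14,15].

The configuration (1.1) is conformally equivalent to concentric spheres with $R_-/R_+=\rho$. The coordinate $t=\ln(r/R_-)$ maps the shell between them onto $[0,L]\times S^{d-1}$, where

$$\mathcal H=\int_0^L\!dt\int\! d\Omega\left[\tfrac12\dot\Phi^2+\tfrac12(\nabla_\Omega\Phi)^2+\tfrac12\vartheta^2\Phi^2+\frac u{4!}(\Phi^2)^2\right],\qquad\vartheta=1-\frac\epsilon2 .\tag{2.1}$$

Interaction corrections to the curvature coupling $\vartheta^2$ are of too high an order to matter here [15]. The ends of the cylinder have no extrinsic curvature, so $O$ and $SB$ are plain Dirichlet and Neumann conditions. At a symmetry-breaking end the profile diverges along the surface field.

The function $\mathcal F$ is the free energy of (2.1) minus its linear asymptote for $L\to\infty$. Saddle-point expansions on this cylinder have been used for operators of large dimension [16], and we organize the renormalization in the same way.

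### B. Coupling constant and mode sums

The only counterterm needed for $\mathcal F$ at our order is that of the coupling. In minimal subtraction [14],

$$\frac1u=\frac{\mu^{-\epsilon}}{16\pi^2}\left[\frac1{u_R}-\frac{N+8}{3\epsilon}+O(u_R)\right],\qquad \frac1{u_R^*}=\frac{N+8}{3\epsilon}-\frac{3N+14}{N+8}+O(\epsilon).\tag{2.2}$$

On spherical harmonics of degree $l$, the operator $-\nabla_\Omega^2+\vartheta^2$ equals $\lambda^2$ with $\lambda=l+\vartheta$. The multiplicity is

$$n_l=\frac{2\lambda\,\Gamma(\lambda+\vartheta)}{\Gamma(2\vartheta+1)\Gamma(\lambda+1-\vartheta)}=\frac{2\lambda^{2-\epsilon}}{\Gamma(3-\epsilon)}\left[1+\frac{\epsilon+O(\epsilon^2)}{12\lambda^2}+O(\epsilon\lambda^{-4})\right].$$

The sums $Z_p=\sum_ln_l\lambda^{-p}$, continued in $d$, follow from this expansion and the Hurwitz zeta function:

$$Z_1=O(\epsilon),\qquad Z_2=-\tfrac12+O(\epsilon),\qquad Z_3=\frac1\epsilon+\frac32+O(\epsilon).\tag{2.3}$$

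In $Z_1$, the term $\zeta(-1)=-1/12$ is canceled by $\epsilon\,\zeta(1+\epsilon)/12$.

## III. Situations with broken symmetry: One-loop approximation

### A. Mean-field profile

Write the mean field as $\sqrt{12/u}\;\mathbf v(t)$, with $\mathbf v$ in the 1–2 plane, and set $y=\mathbf v^2$. The equation $\ddot{\mathbf v}=(\vartheta^2+2y)\mathbf v$ has the first integrals

$$J=\dot{\mathbf v}^2-\vartheta^2y-y^2,\qquad M=v_1\dot v_2-v_2\dot v_1 .$$

The constant $I$ of Ref. [4] equals $4J$. It follows that

$$\dot y^2=4P(y),\qquad P(y)=y^3+\vartheta^2y^2+Jy-M^2 .\tag{3.1}$$

Thus $y+\vartheta^2/3$ is a Weierstrass function. At the $\uparrow$ end, $v_1=1/t-\vartheta^2t/6+O(t^3)$ is odd in $t$, and $v_2=Mt^2/3+O(t^4)$ is even.

Let $y_0\ge0$ be the largest real zero of $P$. The real half-period $h$, and for $M>0$ the rotation angle between successive poles, are

$$h=\int_{y_0}^\infty\frac{dy}{2\sqrt P},\qquad \alpha=M\int_{y_0}^\infty\frac{dy}{y\sqrt P}.\tag{3.2}$$

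The boundary conditions fix the parameters as follows.

| $(a,b)$ | parameters | length |
|---|---|---|
| $(\uparrow,\uparrow)$ | $M=0,\ J<0$ | $L=2h$ |
| $(\uparrow,SB)$ | $M=0,\ J<0$ | $L=h$ |
| $(\uparrow,\downarrow)$ | $M=0,\ J>0$ | $L=2h$ |
| $(\uparrow,O)$ | $M=0,\ J>0$ | $L=h$ |
| $(\uparrow,\alpha)$ | $M>0$ | $L=2h$ |

Two profiles with the same boundary conditions differ by $O(t^2)$ at a singular end, so the convexity of $\mathcal H$ forces them to coincide. The continuous map $(J,M)\mapsto(h,\alpha \bmod 2\pi)$ of the punctured plane is therefore one-to-one. It is also onto, since $h\to\infty$ at the origin and $h\to0$ at infinity. Hence each problem has exactly one saddle point.

Let $\int_{\rm sub}$ denote the Hadamard finite part (f.p.) of $\int_0^L dt$, with one subtraction for each symmetry-breaking end. The subtracted quantity is the finite part of the same integral over the half-line profile $y=\vartheta^2/\sinh^2\vartheta t$. Define

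$$Y=\int_{\rm sub}y,\qquad A=-\int_{\rm sub}y^2 .$$

The finite part of $\dot y$ vanishes at every type of end. Integrating $\ddot y=6y^2+4\vartheta^2y+2J$ therefore gives

$$3A=2\vartheta^2Y+JL .\tag{3.3}$$

The divergent surface terms of $\mathcal H$ do not depend on $L$. The mean-field interaction is thus

$$\frac{6S_d}u\int_{\rm sub}(\dot{\mathbf v}^2+\vartheta^2y+y^2)=\frac{6S_d}u\,(JL+2\vartheta^2Y-2A)=\frac{6S_d}uA,\tag{3.4}$$

where $S_d=2\pi^{d/2}/\Gamma(d/2)$.

Now vary $\vartheta$ at fixed $L$ and $\alpha$. The boundary term $\dot{\mathbf v}\cdot\delta\mathbf v$ vanishes at an $O$ or $SB$ end. At a singular end it is odd and has no finite part. Only the explicit dependence on $\vartheta$ contributes. Together with the scaling law $A(L,\vartheta)=\vartheta^3A(\vartheta L,1)$ and (3.3), this gives

$$\partial_\vartheta A=2\vartheta Y,\qquad\partial_LA=-J .\tag{3.5}$$

From here on $\vartheta=1$ unless it is displayed. Explicitly,

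$$Y=\frac Lh\left[1-\sqrt{y_0}+\frac12\int_{y_0}^\infty\left(\frac y{\sqrt P}-\frac1{\sqrt y}\right)dy\right].\tag{3.6}$$

### B. Fluctuation determinants for collinear profiles

The fluctuations with given $\lambda$ are governed by $-\partial_t^2+\lambda^2+U$, where

$$U=2y\,\mathbb 1+4\mathbf v\mathbf v^T,\qquad \operatorname{tr}U=2(N+2)y,\qquad\operatorname{tr}U^2=4(N+8)y^2 .\tag{3.7}$$

Let $\mathcal D(\lambda)$ be the determinant of this operator divided by its large-$L$ asymptote. Since $U\ge0$, it is positive for $\lambda>0$. The one-loop part of $\mathcal F$ is $\frac12\sum_ln_l\ln\mathcal D$.

We use the Gel'fand–Yaglom formula [17]. Take the matrix solution that vanishes with unit slope at the left end. The functional determinant is proportional to the determinant of its value (Dirichlet) or slope (Neumann) at the right end.

Near a singular end the solutions behave as $t^{j+1}$ or $t^{-j}$, with $j=2$ along the field and $j=1$ across it. We impose a Dirichlet condition at distance $\delta$ and let $\delta\to0$ for each mode. This produces only $L$-independent powers of $\delta$. It selects the regular solutions $t^{j+1}$ at the left end. At a singular right end it replaces the value by the coefficient of $(L-t)^{-j}$. Lamé determinants have been evaluated in this way for strings [18].

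For $M=0$ the equations decouple into

$$\ddot\psi=[z+j(j+1)y]\,\psi,\qquad z\equiv\lambda^2 .\tag{3.8}$$

Following Hermite [19], introduce

$$\begin{aligned}X_1&=z-1-y,\qquad \nu_1^2=P(z-1),\\ X_2&=(z-1)(z-4)+9J-3(z-4)y+9y^2,\\ \nu_2^2&=(z-1)\,[(z-1)(z-4)+9J]\,[z(z-4)+12J].\end{aligned}\tag{3.9}$$

Substitution of (3.1) shows that

$$\tfrac14\dot X_j^2-\tfrac12X_j\ddot X_j+[z+j(j+1)y]X_j^2=\nu_j^2 .$$

For $j=1$ this also holds when $M\neq0$. The identity says that $X_j^{1/2}\exp(\pm\nu_j\int dt/X_j)$ solves (3.8). The regular solution is

$$\psi_j=\frac{X_j^{1/2}}{\nu_j}\sinh\left(\nu_j\int_0^t\frac{dt}{X_j}\right),\qquad|\psi_j|\simeq\frac{t^{j+1}}{(2j+1)!!}\quad(t\to0).$$

On the half-line, $\psi_j$ is proportional to $(\partial_t-j\coth t)\cdots(\partial_t-\coth t)\sinh\lambda t$. Up to a phase, its growing and decaying parts at large $t$ are

$$\psi_j\simeq\frac1{2\lambda}\left[\frac{e^{\lambda t}}{p_j(\lambda)}-\frac{e^{-\lambda t}}{p_j(-\lambda)}\right],\qquad p_1=\lambda+1,\quad p_2=(\lambda+1)(\lambda+2).\tag{3.10}$$

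This fixes the normalization. Evaluating $\psi_j$ and $\dot\psi_j$ at $t=h$, where $\dot X_j=0$, we find

$$D_j^{O}=2\lambda p_je^{-\lambda h}\left|\frac{X_j(y_0)^{1/2}\sinh\theta_j}{\nu_j}\right|,\qquad D_j^{SB}=2p_je^{-\lambda h}\left|\frac{\cosh\theta_j}{X_j(y_0)^{1/2}}\right|,\tag{3.11}$$

$$\theta_j=\nu_j\int_{y_0}^\infty\frac{dy}{2X_j\sqrt P}.$$

With two singular ends, the determinant is proportional to the Wronskian of $\psi_j(t)$ and $\psi_j(2h-t)$, that is, to $\psi_j(h)\dot\psi_j(h)$. Hence

$$D_j=D_j^OD_j^{SB}=2\lambda p_j^2e^{-2\lambda h}\left|\frac{\sinh2\theta_j}{\nu_j}\right|.\tag{3.12}$$

Here and below, integration paths are indented around poles. Neither the side of the indentation nor the sign of a square root affects the moduli. Indeterminate values, such as those at $\lambda=1$, are understood as limits.

### C. Fluctuation determinant for tilted surface fields

For $M>0$, each of the $N-2$ components normal to the plane of $\mathbf v$ contributes $D_1$. The two components in the plane are coupled. Let $w$ be a root of

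$$(z-4)w^2-6Jw+9M^2=0,\tag{3.13}$$

and set

$$x=\frac{3(2w^3+zw^2+M^2)}{2(z-1)w},\qquad k^2=z+x+2w,\qquad\Theta=k\int_{y_0}^\infty\frac{y-w}{y-x}\frac{dy}{\sqrt P}.\tag{3.14}$$

Primes denote the same quantities for the other root. Appendix A constructs all solutions of the coupled system and shows that its normalized determinant is

$$D_\alpha=4\lambda^2p_1^2p_2^2\,e^{-2\lambda L}\left|\frac{\sinh\Theta\,\sinh\Theta'}{(z-1)^2(z-4)\,kk'}\right|.\tag{3.15}$$

For $M\to0$ the roots tend to $0$ and $6J/(z-4)$, and the denominator becomes $\pm\nu_1\nu_2$, in agreement with (3.12).

The complete determinants are

$$\mathcal D=\begin{cases}D_2\,D_1^{N-1}&(\uparrow,\uparrow),\ (\uparrow,\downarrow),\\ D_2^{b}\,(D_1^{b})^{N-1}&(\uparrow,b),\ b=O,SB,\\ D_\alpha\,D_1^{N-2}&(\uparrow,\alpha).\end{cases}\tag{3.16}$$

### D. Large angular momenta

The quantities $2\theta_j$, $\Theta$ and $\Theta'$ are Floquet exponents. They may be computed on any line $\operatorname{Im}t={\rm const}$ that avoids the poles. There $U$ is smooth and bounded, and the growing solutions obey $\dot\chi=K\chi$ with

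$$\dot K+K^2=\lambda^2+U,\qquad K=\lambda+\frac U{2\lambda}-\frac{\dot U}{4\lambda^2}+\frac{\ddot U-U^2}{8\lambda^3}+O(\lambda^{-4}).$$

The real parts of the growing exponents add up to $\operatorname{Re}\int\operatorname{tr}K\,dt$ over a period. Total derivatives drop out. Because $y$ and $y^2$ have no residues, their integrals equal the finite parts on the real axis.

It remains to expand the prefactors. The part of $\ln(p_j/\lambda^j)$ that is odd in $1/\lambda$ begins with $1/\lambda+1/(3\lambda^3)$ for $j=1$ and with $3/\lambda+3/\lambda^3$ for $j=2$. These terms supply exactly the subtractions in $\int_{\rm sub}$, since the half-line finite parts of $\int y$ and $\int y^2$ are $-1$ and $2/3$. For the even part we use

$$\nu_j\simeq\lambda|p_j(\lambda)p_j(-\lambda)|,\qquad kk'\simeq\lambda^2,\qquad X_j(y_0)\simeq|p_j(\lambda)p_j(-\lambda)|\left[1-\frac{j(j+1)y_0}{2\lambda^2}\right].$$

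Each has relative error $O(\lambda^{-4})$. In the case of $kk'$, this is because the $O(1/\lambda)$ terms of $x+2w$ and $x'+2w'$ cancel. With (3.7) we obtain

$$\ln\mathcal D=\frac{(N+2)Y}\lambda+\frac B{\lambda^2}+\frac{(N+8)A}{2\lambda^3}+O(\lambda^{-4}).\tag{3.17}$$

Here $B=\frac12(N+2)y_0$ for $(\uparrow,SB)$, and $B=0$ in all other cases. The estimate is locally uniform in $L$, and rescaling $t$ extends it to $\vartheta\ne1$.

### E. Scaling function

The three terms displayed in (3.17) are summed with (2.3). The remainder converges uniformly near $d=4$, where $n_l=(l+1)^2$. Its value there is

$$\Sigma=\sum_{n=1}^\infty\left[n^2\ln\mathcal D(n)-(N+2)Yn-B-\frac{(N+8)A}{2n}\right],$$

and the terms of this series are $O(n^{-2})$. Adding (3.4) and using (2.2) gives

$$\mathcal F=\left[\frac{3S_d\mu^{-\epsilon}}{8\pi^2}\left(\frac1{u_R}-\frac{N+8}{3\epsilon}\right)+\frac{N+8}4\left(\frac1\epsilon+\frac32\right)\right]A(L,\vartheta)-\frac B4+\frac\Sigma2+O(\epsilon,u_R).$$

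Since $S_4=2\pi^2$, the poles cancel at fixed $u_R$ for every $L$ and $\alpha$.

We now set $u_R=u_R^*$. Equation (3.5) gives $A(L,\vartheta)=A-\epsilon Y+O(\epsilon^2)$, and (3.3) gives $3A-2Y=JL$. The result is

$$\boxed{\;\mathcal F_{ab}(\kappa)=\left[\frac{N+8}{4\epsilon}-\frac{3(3N+14)}{4(N+8)}\right]A+\frac{N+8}8JL-\frac B4+\frac\Sigma2+O(\epsilon).\;}\tag{3.18}$$

It holds at every fixed $\kappa>1$ for all five entries of the table. For $N=1$ its leading term, $(9/16\epsilon)\int_L^\infty I\,dL$, is the result of Ref. [4].

### F. Limiting behavior

**Distant spheres.** For $\rho\to0$ the sum $\Sigma$ is elementary (Appendix B). The terms proportional to $L$ in (3.18) combine into powers of $\rho$, and we find

$$\mathcal F_{\uparrow\uparrow}\simeq-\mathcal F_{\uparrow\downarrow}\simeq-\frac{4(N+8)}\epsilon\left[1-\frac{N^2+31N+154}{(N+8)^2}\epsilon\right]\rho^{1-\epsilon/2},\tag{3.19}$$

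$$\mathcal F_{\uparrow O}\simeq\frac{2(N+8)}\epsilon\left[1-\frac{N^2+86N+504}{4(N+8)^2}\epsilon\right]\rho^{2-6\epsilon/(N+8)},\tag{3.20}$$

$$\mathcal F_{\uparrow SB}\simeq-\left[1+\frac{N+2}{N+8}\epsilon\right]\mathcal F_{\uparrow O}.\tag{3.21}$$

The exponents are $x_\Phi$ and $x_{\Phi^2}$, as the small-sphere expansion [3] requires. The amplitude in (3.19) is the known squared half-space amplitude of the normalized order parameter [10]. The ratio (3.21) agrees with the ratio of special and ordinary energy-density amplitudes quoted in Ref. [4]. None of these quantities was used in deriving (3.18).

The order $\rho^2$ provides a sharper test. For $N=1$, Appendix B gives

$$\mathcal F_{\uparrow\uparrow}\big|_{\rho^2}=\left[\frac{216L-612}\epsilon+180L^2-1336L+{\rm const}+O(\epsilon)\right]\rho^2,\tag{3.22}$$

where the constant is of order $\epsilon^0$. The small-sphere expansion predicts $e^{-\mathcal F}=1+a_1\rho^{x_\Phi}+a_2\rho^{x_{\Phi^2}}+\dots$. Its amplitudes factorize over the two surfaces, so (3.19), (3.20) and (4.5) below imply

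$$a_1=\frac{36}\epsilon\left(1-\frac{62}{27}\epsilon\right),\qquad a_2=\frac{648}{\epsilon^2}-\frac{2364}\epsilon .$$

With the two-loop value $x_{\Phi^2}-2x_\Phi=\epsilon/3+8\epsilon^2/81$ [14], the term $\frac12a_1^2\rho^{2x_\Phi}-a_2\rho^{x_{\Phi^2}}$ reproduces all four numbers in (3.22).

**Spheres near contact.** For $L\to0$, $\Sigma$ becomes a Riemann sum in $q=nL$. Let bars denote quantities with $\vartheta=0$ and $L=1$. To obtain them, drop $y^2$ from $P$, drop the term $1$ in the bracket of (3.6), replace $z-1$ and $z-4$ by $z$, and replace $p_j$ by $\lambda^j$. Then $\bar A=\bar J/3$.

Using $\sum_n[(n+1/L)^{-1}-n^{-1}]\to\ln L-\gamma_E$, we find a term $\frac14(N+8)A\ln L$ in (3.18), which turns $L^{-3}$ into $L^{1-d}$. Thus $\mathcal F\simeq S_d\Delta_{ab}L^{1-d}$ with

$$\begin{aligned}S_d\Delta_{ab}={}&\frac{N+8}4\bar A\left[\frac1\epsilon-\frac{3(3N+14)}{(N+8)^2}+\frac32-\gamma_E\right]\\&+\frac12\int_0^\infty dq\left[q^2\ln\bar{\mathcal D}(q)-(N+2)\bar Yq-\bar B-\frac{(N+8)\bar A}{2(1+q)}\right]+O(\epsilon).\end{aligned}\tag{3.23}$$

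For collinear profiles, Krech [13] obtained this amplitude from eigenvalue sums; we have not compared the two representations numerically. For $(\uparrow,\alpha)$, Eq. (3.23) supplies the one-loop correction to his mean-field amplitude.

**An equilibrium distance.** By (3.5), the leading force is repulsive for $J>0$ and attractive for $J<0$. On the line $J=0$, Eq. (3.2) reads

$$\alpha=\int_1^\infty\frac{d\xi}\xi\left[\frac{\xi^2+y_0\xi^3}{1+y_0}-1\right]^{-1/2}.$$

This decreases strictly with $y_0$, from $\pi/2$ at $L=\infty$ to the plate value $\pi/3$ [13] at $L=0$. For $\pi/3<\alpha<\pi/2$ the leading force therefore changes sign exactly once, from repulsion at short distance to attraction at long distance. For small $\epsilon$ the interaction has a minimum at a finite separation.

## IV. Situations with symmetry preserved: Two-loop approximation

Let $\sigma_O=-1$, $\sigma_{SB}=1$ and $\sigma=\sigma_a\sigma_b$. The Gaussian free energy is $\frac N2\sum_ln_l\ln(1-\sigma\rho^{2\lambda})$ [4]. The first-order correction is

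$$\frac u{4!}N(N+2)S_d\int_0^L G(t)^2\,dt\tag{4.1}$$

minus its limit for $L\to\infty$. Here $G$ is the free propagator at coincident points.

On the infinite cylinder, the propagator at axial separation $\tau$ and equal angles is $[2\sinh(\tau/2)]^{2-d}/[(d-2)S_d]$. Its regularized value at $\tau=0$ vanishes. The images lie at separations $2mL$ and $2t+2mL$. In $d=4$ they give $16\pi^2G=E+\sigma_aH(t)$, with

$$E=2\sum_{m=1}^\infty\frac{\sigma^m}{\sinh^2mL},\qquad H(t)=\sum_{m=-\infty}^\infty\frac{\sigma^m}{\sinh^2(t+mL)}.\tag{4.2}$$

In $d$ dimensions the singular powers in $G^2$ are $t^{-4+2\epsilon}$, $t^{-2+2\epsilon}$ and $t^{-2+\epsilon}$. None produces a pole in $\epsilon$, so the integral in (4.1) tends to its Hadamard finite part.

The finite part of $\int_0^LH\,dt$ telescopes to $-2$ for $\sigma=1$ and vanishes by antisymmetry for $\sigma=-1$. The function $H^2$ has period $L$ and no residues. We may therefore shift its integral to $\operatorname{Im}t=\pi/2$ and unfold one of the sums:

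$$\begin{aligned}{\rm f.p.}\!\int_0^LH^2dt&=\sum_m\sigma^m\int_{-\infty}^\infty\frac{dt}{\cosh^2t\,\cosh^2(t+mL)}\\&=\frac43+8\sum_{m\ge1}\sigma^m\frac{mL\coth mL-1}{\sinh^2mL}=\frac43-2L\,\partial_LE-4E .\end{aligned}\tag{4.3}$$

Inserting $u_R^*=3\epsilon/(N+8)$ and resumming the Gaussian term, we obtain

$$\boxed{\begin{aligned}\mathcal F_{ab}(\kappa)&=-N\sum_{m=1}^\infty\frac{\sigma^m\cosh mL}{m\,(2\sinh mL)^{3-\epsilon}}+\frac{N(N+2)}{64(N+8)}\,\epsilon\,Q_{ab}+O(\epsilon^2),\\ Q_{ab}&=L\,(E^2-2\partial_LE)-2(2+\sigma_a+\sigma_b)E .\end{aligned}}\tag{4.4}$$

For $\rho\to0$ one has $E\simeq8\sigma\rho^2$, and

$$\mathcal F_{ab}\simeq-\frac{N\sigma}2\left[1+\frac{2+\sigma_a+\sigma_b}2\,\frac{N+2}{N+8}\,\epsilon\right]\rho^{2-6\epsilon/(N+8)}.\tag{4.5}$$

The exponent and the ratio of special to ordinary amplitudes agree with (3.20) and (3.21).

For $L\to0$, Poisson summation gives $E=\pi^2/3L^2-2/L+1/3$ if $\sigma=1$, and $E=-\pi^2/6L^2+1/3$ if $\sigma=-1$, up to exponentially small terms. To the same accuracy,

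$$\begin{aligned}Q_{O,O}&=\frac{\pi^4}{9L^3}+\frac{2\pi^2}{9L}-\frac43+\frac L9,\qquad Q_{O,SB}=\frac{\pi^4}{36L^3}-\frac{\pi^2}{9L}-\frac43+\frac L9,\\ Q_{SB,SB}&=Q_{O,O}-\frac{8\pi^2}{3L^2}+\frac{16}L-\frac83 .\end{aligned}\tag{4.6}$$

The leading terms add $\pi^2\epsilon N(N+2)/[1152(N+8)]$ to $\Delta_{O,O}$ and $\Delta_{SB,SB}$, and a quarter of this to $\Delta_{O,SB}$. These are the interaction terms of Ref. [11]. The other terms give all power corrections due to curvature in the interaction part.

For $(SB,SB)$ the expansion requires $L^2\gg\epsilon$. At smaller $L$, the modes that are constant across the gap must be resummed, which produces the $\epsilon^{3/2}$ term of Ref. [12].

## V. Summary and concluding remarks

Equations (3.18) and (4.4) carry the two-sphere scaling functions one order beyond Ref. [4], for all seven pairs of surfaces, all distances and all $N$. They connect the small-sphere and parallel-plate regimes within one controlled expansion. The exact determinant (3.15) extends the result to a continuous family of boundary conditions between $(\uparrow,\uparrow)$ and $(\uparrow,\downarrow)$.

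The corrections are large. For $N=1$ the relative correction in (3.19) is $-62\epsilon/27$, so simply setting $\epsilon=1$ is not adequate. Estimates for $d=3$ will require an interpolation with the exact two-dimensional functions [3], which we have not attempted.

## Appendix A: Solution of the coupled fluctuation equations

We solve $\ddot{\boldsymbol\chi}=(z+U)\boldsymbol\chi$ in the plane of $\mathbf v$. The method is the classical one of canceling poles in functions with constant multipliers [19]. Related matrix and fourth-order problems are treated in Ref. [20]. We assume generic parameters; the other values follow by continuity.

### 1. Floquet solutions

Equations (3.13) and (3.14) imply

$$2w^3+zw^2+M^2=\tfrac23(z-1)wx,\qquad(z-1)x=3w^2+\tfrac23(2z+1)w+J .\tag{A1}$$

Set $\nu=k(x-w)$. By (A1),

$$\nu^2-P(x)=(z-1)x^2-(3w^2+2zw+J)x+2w^3+zw^2+M^2=0 .$$

The case $j=1$ of (3.9) then shows that

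$$f=(y-x)^{1/2}\exp\left(\nu\int_0^t\frac{dt}{y-x}\right)=\frac1t-\frac{3x+1}6t+\frac\nu3t^2+\dots$$

obeys $\ddot f=(1+x+2y)f$. We claim that

$$\boldsymbol\chi=M\,(-g_2,\,g_1)-w\,\dot{\mathbf g},\qquad\mathbf g=e^{kt}\,\frac{\dot{\mathbf v}f-\mathbf v\dot f}x\tag{A2}$$

solves the coupled system.

First we expand at $t=0$. From $\partial_t(e^{-kt}\mathbf g)=-\mathbf vf$, with the constant terms read off from (A2), we have

$$e^{-kt}g_1=\frac1t-\frac\nu x+\frac{3x+2}6t-\frac\nu6t^2+O(t^3),\qquad e^{-kt}g_2=M\left[\frac1x-\frac{t^2}6+O(t^4)\right].$$

With (A1) and the value of $k^2$, the first expansion becomes

$$g_1=\frac1t+\frac{kw}x+\left(\frac{z-2}6-\frac{M^2}{wx}\right)t-\frac{kM^2}{2wx}t^2+O(t^3).$$

Consequently,

$$\begin{aligned}\chi_1&=w\left[\frac1{t^2}-\frac{z-2}6\right]+O(t^2),\\ \chi_2&=M\left[\frac1t-\left(\frac z2-\frac13+\frac{2w}3\right)t-\frac{k(z-1)}3t^2\right]+O(t^3).\end{aligned}\tag{A3}$$

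The potential has the expansions

$$U_{11}=\frac6{t^2}-2+O(t^2),\qquad U_{22}=\frac2{t^2}-\frac23+O(t^2),\qquad U_{12}=\frac43Mt+O(t^3).$$

Inserting (A3) shows that the residual $\mathbf R=\ddot{\boldsymbol\chi}-(z+U)\boldsymbol\chi$ has no pole at $t=0$.

Next we use periodicity. Write $v_\pm=v_1\pm iv_2$, and likewise for the other vectors. The functions $v_\pm$ have the same form as $f$, with $x=0$ and $\nu=\pm iM$. All three are meromorphic, have poles only on the period lattice of $y$, and acquire constant factors under lattice translations. Since $v_+v_-=y$ and

$$R_\pm=\ddot\chi_\pm-(z+4y)\chi_\pm-2v_\pm^2\chi_\mp ,$$

$R_\pm$ has the same multipliers as $g_\pm$. It is therefore entire.

Suppose that $R_\pm\not\equiv0$. Its logarithmic derivative is elliptic and has no negative residue, so it has no poles and is constant. Then $R_\pm$ has no zeros, and $g_\pm/R_\pm$ is an elliptic function with a single simple pole per cell. This is impossible. Hence $\mathbf R=0$, which proves the claim.

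### 2. Determinant

The diagonal entries of $U$ are even in $t$, and $U_{12}$ is odd. Thus $\tilde{\boldsymbol\chi}(t)=(\chi_1(-t),-\chi_2(-t))$ is also a solution.

Under $t\to t+L$, the vector $\mathbf v$ changes sign and rotates by $\alpha$, while $e^{kt}f$ is multiplied by $\pm e^\Theta$. Apart from the rotation, $\boldsymbol\chi$ and $\tilde{\boldsymbol\chi}$ therefore have multipliers $m=\pm e^\Theta$ and $1/m$.

By (A3), the difference $\boldsymbol\psi=\boldsymbol\chi-\tilde{\boldsymbol\chi}$ is regular at $t=0$:

$$\boldsymbol\psi\simeq(c_1t^3,\;c_2t^2),\qquad c_2=-\tfrac23M(z-1)k .$$

To find $c_1$, consider the Wronskian $\boldsymbol\chi'\cdot\dot{\boldsymbol\psi}-\dot{\boldsymbol\chi}'\cdot\boldsymbol\psi$, where $\boldsymbol\chi'$ belongs to the other root $w'$. At $t=0$ it equals $5w'c_1+3Mc_2$. Wronskians are constant and invariant under rotations, so this one vanishes whenever $m'm^{\pm1}\ne1$.

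This condition holds at large $\lambda$. There $w\simeq\pm3iM/\lambda$, $x\simeq4w/3$ and $f\to v_\pm$, so the two multipliers approach $e^{\lambda L\pm i\alpha}$. The Wronskian then vanishes for all $\lambda$ by analytic continuation. Using $ww'=9M^2/(z-4)$, we obtain

$$(c_1,c_2)=\tfrac2{45}(z-1)k\,\big((z-4)w,\;-15M\big).\tag{A4}$$

At $t=L$, in the rotated frame, the coefficients of $(t-L)^{-2}$ and $(t-L)^{-1}$ in $\boldsymbol\psi$ are $\pm2\sinh\Theta\,(w,M)$. We form the determinant of these coefficients for the two roots and divide it by the corresponding determinant of (A4). The factor $M(w-w')$ cancels, and the modulus of the quotient is

$$135\left|\frac{\sinh\Theta\,\sinh\Theta'}{(z-1)^2(z-4)kk'}\right|.$$

For the decoupled equations the corresponding quotients are $3|\sinh2\theta_1/\nu_1|$ and $45|\sinh2\theta_2/\nu_2|$. The large-$L$ normalization does not depend on $\alpha$, because a rotation has unit determinant. Comparison with (3.12) yields (3.15).

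## Appendix B: Small-sphere limit

Let $M=0$ and $T=2h$. Expansion of the complete elliptic integral (3.2) gives $T=(1+\frac34J)\ln(16/|J|)-\frac52J+\dots$. For a full period, (3.5) and (3.3) then imply

$$A=J+\left(\tfrac{23}{16}-\tfrac38T\right)J^2+\dots,\qquad Y=\tfrac12(3-T)J+\left(\tfrac{69}{32}-\tfrac9{16}T\right)J^2+\dots\tag{B1}$$

First-order perturbation theory for a Floquet exponent gives $\partial_\lambda(2\theta_j)=(\lambda/\nu_j)\,{\rm f.p.}\!\int_0^TX_j\,dt$, where

$$\begin{aligned}{\rm f.p.}\!\int_0^TX_1\,dt&=(z-1)T+2-Y,\\ {\rm f.p.}\!\int_0^TX_2\,dt&=[(z-1)(z-4)+6J]\,T+3(z-2)(2-Y).\end{aligned}\tag{B2}$$

We expand in $J$, integrate over $\lambda$, and fix the constant with (3.17). At lowest order $e^{-2\theta_j}\simeq e^{-\lambda T}p_j(\lambda)/p_j(-\lambda)$, by (3.10). Individual terms have poles at $\lambda=1,2$. The logarithms of the determinants are analytic for $\operatorname{Re}\lambda>0$, so we may expand at nearby $\lambda$ and take the limit afterwards.

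### 1. Two symmetry-breaking surfaces

To first order in $J$,

$$\ln D_1=J\left[\frac{3-T}{2\lambda}+\frac1{2\lambda^2(\lambda+1)}\right],\qquad\ln D_2=3J\left[\frac{3-T}{2\lambda}+\frac{3\lambda+2}{2\lambda^2(\lambda+1)(\lambda+2)}\right].\tag{B3}$$

Their contributions to $\Sigma$ telescope:

$$\frac J2\sum_n\left(\frac1{n+1}-\frac1n\right)=-\frac J2,\qquad\frac{3J}2\sum_n\left(\frac4{n+2}-\frac1{n+1}-\frac3n\right)=-\frac{15J}2 .$$

Thus $\Sigma=-(N+14)J/2$. With $J=\mp16\rho$, Eq. (3.18) reduces to (3.19).

For (3.22) we need

$$J=-16\rho+(192L-640)\rho^2,\qquad A=-16\rho+(96L-272)\rho^2 .$$

By (B2), the $L$-dependent second-order terms of $\ln D_2$ are

$$-\frac9{16}J^2L\left[\frac3\lambda+\frac3{\lambda^3}+\frac1{\lambda^3(\lambda^2-1)}\right]-\left[\frac{p_2(\lambda)}{p_2(-\lambda)}\right]^2\rho^{2\lambda}.$$

The subtractions in $\Sigma$ remove the first two terms in the first bracket. The rest contributes $(516L-72L^2)\rho^2$ at $n=1$ and $-36L\rho^2$ from $n\ge2$, apart from constants. The first-order term $-15J/2$ adds $-1440L\rho^2$. Inserting the total $-(72L^2+960L)\rho^2$ into (3.18) gives (3.22).

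### 2. One symmetry-breaking surface

Now $T=2L$, and $A$ and $Y$ are half of (B1). For $b=O$ we have $J=16\rho^2$ and $y_0=0$. For $b=SB$ we have $y_0=-J=16\rho^2$. In both cases (3.11) gives

$$\frac12\ln\frac{D_j^{SB}}{D_j^O}\simeq\frac{j(j+1)}{4\lambda^2}\left[y_0+\frac{8\rho^2}{\lambda^2-1}\right]+\frac{p_j(\lambda)}{p_j(-\lambda)}\rho^{2\lambda}.\tag{B4}$$

The $y_0$ term is removed by $B$. The rest, weighted with $n^2$ and summed, equals $(4L-3)\rho^2$ for $j=1$ and $(12L-17)\rho^2$ for $j=2$. Combining this with half of (B3), we find

$$\Sigma_{\uparrow SB}\simeq-\Sigma_{\uparrow O}\simeq[4(N+2)L+N+42]\,\rho^2 .$$

Equation (3.18) then gives (3.20) and (3.21).
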